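\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\ct}{\mathfrak t}
\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
{\large\bf Space, Family and Gauge Group}
\vskip1cm
{\bf Abstract}
\end{center}
Chiral gauge theories are classified in which the fermions correspond to the symmetry transformations of a regular polytope in any dimension $d\geq3$. Under five assumptions, none of which mentions a particular gauge group, the only solution is the group of the three--dimensional cube. It carries exactly three families, of either the Pati--Salam or the $SO(10)$ theory. The Standard Model group, with the observed charges, is the part of the Pati--Salam group which leaves one fermion state fixed.

\vskip1cm
\noindent{\bf 1. Introduction}
\medskip

Quarks and leptons come in three families with identical gauge interactions. If righthanded neutrinos are included, they make up 48 Weyl fields. The Standard Model takes both the number of families and the gauge group from experiment.

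In 1998 Lampe \cite{l98} proposed to identify these 48 fields with the 48 symmetry transformations of a cube, so that the three families would reflect the three dimensions of space. The proposal was a counting scheme. The charges were adjusted to their known values, and the origin of the Lie algebra $su(3)\oplus su(2)\oplus u(1)$ was left open, as was the question whether the counting is an accident. The scheme was developed in \cite{l06,l08} and later moved to an internal space \cite{l15}. In \cite{l08} the selection of the correct gauge bosons is named as the first of its two main problems.

There are several related approaches. Schmelzer \cite{schm} also ties the families to the directions of space, and obtains the Standard Model group as a maximal anomaly--free group compatible with a lattice model. The dimension three and the identification of the fermion doublets are inputs there. Three families have been constructed inside suitably chosen algebras \cite{furey}, recently with the full gauge group \cite{gres}, and finite group algebras are explored in \cite{wilson}. Jordan algebras \cite{jordan} and K\"ahler--Dirac fermions \cite{boyle} lead to the gauge group or to one family, but do not fix the number of families. Anomaly arguments for that number \cite{dp}, and the classification of semisimple gauge algebras on 48 fermions \cite{agt}, presuppose the Standard Model.

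In this article I turn Lampe's proposal into a uniqueness theorem. The dimension, the polytope and the gauge algebra are all left free. I require that the symmetries of the polytope relate all fermions to each other, that the families repeat at least as often as Lampe's picture suggests, and that the result is one consistent, chiral and asymptotically free theory. It then follows that the dimension is three, that the group is that of the cube, that there are three families, and that each is a ${\bf 16}$ of $so(10)$ or of its Pati--Salam subalgebra. To my knowledge these data have not been derived together before. Chirality, anomalies and asymptotic freedom have long been used as filters on gauge theories \cite{filter}. The new ingredient is to combine them with a symmetry that is transitive on all fermion states.

The reader should keep two limitations in mind. The gauge theory always lives in ordinary Minkowski space, and $d$ is the dimension of the polytope; that the polytope sits in physical space remains Lampe's hypothesis. Also, nothing will be derived about fermion masses.

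\vskip1cm
\noindent{\bf 2. The Family Repetition}
\medskip

All fermions will be written as lefthanded fields. Under $su(3)\oplus su(2)\oplus u(1)_Y$ one family is
\begin{equation}
(3,2)_{1/6}+(1,2)_{-1/2}+(\bar3,1)_{-2/3}+(\bar3,1)_{1/3}+(1,1)_1+(1,1)_0 .
\label{sm}
\end{equation}
These states form the ${\bf 16}$ of $so(10)$ \cite{so10}. Under the Pati--Salam subalgebra \cite{ps} they form
\begin{equation}
(4,2,1)+(\bar4,1,2)\qquad\mbox{of}\qquad \p=su(4)\oplus su(2)_L\oplus su(2)_R .
\label{ps}
\end{equation}
Neither (\ref{sm}) nor (\ref{ps}) will be assumed.

In \cite{l98} the families are the three closed paths through the corners of a tetrahedron. The corresponding figure in $d$ dimensions has $d+1$ corners and $d!/2$ closed paths. The same number appears for the $d$--dimensional cube: the rotations which keep one corner fixed are the $d!/2$ even permutations of the axes. If the gauge forces are insensitive to such a renaming of the axes, every set of charges occurs at least $d!/2$ times. By itself this favours no dimension. It gives $3,12,60,\dots$ for $d=3,4,5,\dots$

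To see whether the cube is special, I compare it with all regular convex polytopes. Their full symmetry groups $\Gamma$ have the following orders \cite{cox}:
\begin{equation}
\begin{array}{ll}
d=3: & 24,\ 48,\ 120\\
d=4: & 120,\ 384,\ 1152,\ 14400\\
d\geq5: & (d+1)!,\ 2^d\,d!
\end{array}
\label{orders}
\end{equation}
For $d=3$ these are the group of the tetrahedron, the group $O_h$ of the cube and the octahedron, and the group $A_5\times Z_2$ of the dodecahedron and the icosahedron.

\vskip1cm
\noindent{\bf 3. Basic Assumptions}
\medskip

Let $\g\neq0$ be any compact Lie algebra, acting faithfully and unitarily on the space $V$ of lefthanded fermions. Let $\ct$ be a maximal abelian subalgebra of $\g$.

\medskip
\noindent{\bf (H1)} {\it One fermion per transformation.} $V$ has an orthonormal basis $\psi_\gamma$, $\gamma\in\Gamma$. Each $\psi_\gamma$ has definite charges, i.e.\ it is an eigenvector of $\ct$ with some weight $q(\gamma)$.

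\medskip
\noindent{\bf (H2)} {\it Equivalence of the fermions.} For each $\eta\in\Gamma$ there is an automorphism of $\g$ which preserves $\ct$ and whose action $a_\eta$ on the weights satisfies
\begin{equation}
a_\eta\,q(\gamma)=q(\eta\gamma)\qquad\mbox{for all }\gamma .
\label{cov}
\end{equation}

This holds in particular if the substitution $\psi_\gamma\to\psi_{\eta\gamma}$, with arbitrary phases, maps the set of gauge generators to itself. It is my precise version of the idea in \cite{l98} that all fermions are generated from one of them.

Since $\g$ acts faithfully, the weights span the dual of $\ct$. Therefore $\eta\to a_\eta$ is a representation of $\Gamma$, and it is transitive on the weights. Let $K\subset\Gamma$ be the stabilizer of $q(1)$. Then $q(\gamma)=q(\gamma')$ if and only if $\gamma K=\gamma'K$, so that every weight occurs $N=|K|$ times. Lemma 1 will show that $V$ consists of $N$ identical families.

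\medskip
\noindent{\bf (H3)} {\it Repetition.} $N\geq d!/2$.

\medskip
\noindent{\bf (H4)} {\it Consistency.} The theory is chiral, i.e.\ $V$ is not equivalent to $\bar V$. Every gauge coupling is asymptotically free at one loop. Each family is free of triangle anomalies and of Witten's $SU(2)$ anomaly \cite{witten}.

\medskip
\noindent{\bf (H5)} {\it No decoupled sectors.} There is no splitting $\g=\g_1\oplus\g_2$, $V=V_1\oplus V_2$ into nonzero parts such that $\g_1$ acts only on $V_1$ and $\g_2$ only on $V_2$.

\medskip
The main result is the following.

\medskip
\noindent{\bf Theorem 1.} {\it Let $\Gamma$ be the symmetry group of a regular polytope of dimension $d\geq3$. Then (H1)--(H5) can be satisfied if and only if $d=3$ and $\Gamma=O_h$. In that case $N=3$, and either $\g=so(10)$ with each family a ${\bf 16}$, or $\g=\p$ with each family given by (\ref{ps}). Both possibilities occur.}

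\medskip
Section 4 derives constraints which hold for any finite group. They are applied to the polytopes in section 5, where the two solutions are also constructed.

\vskip1cm
\noindent{\bf 4. Some general Guidelines}
\medskip

A nontrivial irreducible representation of a simple Lie algebra is called minuscule if its weights form one orbit of the Weyl group. I need three standard facts \cite{bour,slansky,bg}.

\begin{itemize}
\item[(F1)] The minuscule representations are the antisymmetric tensors $\Lambda^j$ of $su(k)$, the spinor of $so(2k+1)$, the defining representation of $sp(2k)$, the vector and half--spinors of $so(2k)$, the ${\bf 27}$ and $\overline{\bf 27}$ of $e_6$, and the ${\bf 56}$ of $e_7$. The complex ones are $\Lambda^j$ with $2j\neq k$, the half--spinors of $so(4l+2)$ with $l\geq2$, of dimension $4^l$, and the ${\bf 27}$ and $\overline{\bf 27}$. An automorphism maps each of these either to itself or to its conjugate.
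\item[(F2)] For $k\geq3$ the triangle anomaly of $\Lambda^j$, in units of that of the fundamental, is $(k-2j)(k-3)!/[(j-1)!\,(k-j-1)!]$. It is nonzero whenever $\Lambda^j$ is complex.
\item[(F3)] Normalize the Dynkin index $T$ to $\frac12$ for the fundamental of $su(k)$, and let $h$ be the index of the adjoint. In the order of (F1), $h=k,\ 2k-1,\ k+1,\ 2k-2,\ 12,\ 18$. Every minuscule representation has $T\geq\frac12$ and dimension at least $h$. The half--spinor of $so(4l+2)$ has $T=4^l/8$, and $T({\bf 27})=3$.
\end{itemize}
Asymptotic freedom requires, for every simple ideal of $\g$,
\begin{equation}
11\,h>2\,T(V).
\label{af}
\end{equation}
Scalar fields would only strengthen this condition. In this section (H1), (H2) and (H4) are assumed throughout.

\medskip
\noindent{\bf Lemma 1.} {\it $\g$ is semisimple, and $V$ is the sum of $N$ copies of
\[ W=R_1\oplus\dots\oplus R_r , \]
where the $R_i$ are inequivalent and irreducible. Each $R_i$ is a tensor product of minuscule representations of some of the simple ideals. $\Gamma$ permutes the $R_i$ transitively, and none of the conjugates $\bar R_i$ occurs in $W$.}

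\medskip
\noindent{\it Proof.} A $u(1)$ factor with charged fermions is not asymptotically free, so $\g$ is semisimple. Automorphisms preserve the Killing form. By (\ref{cov}) all weights of $V$ therefore have the same length, which is nonzero.

Let $\lambda$ be the highest weight of an irreducible component, and suppose that the component has another dominant weight $\mu$. Then $\lambda-\mu$ is a sum of positive roots, so that
\[ |\lambda|^2=|\mu|^2+2(\lambda-\mu,\mu)+|\lambda-\mu|^2>|\mu|^2 , \]
a contradiction. The weights of each component thus form a single Weyl orbit and have multiplicity one. Its nontrivial tensor factors are then minuscule.

Inequivalent components have disjoint sets of weights. Each weight occurs $N$ times in $V$, and hence so does each component. The $a_\eta$ permute the Weyl orbits, and they do so transitively. Finally, $a_\eta$ commutes with $q\to-q$. If one $\bar R_i$ occurred in $W$, all of them would, and $V$ would not be chiral. $\Box$

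\medskip
I call $W$ a family, and write $m=\dim W$ and $n=\dim R_i$. Then
\begin{equation}
|\Gamma|=Nm ,\qquad m=rn .
\label{count}
\end{equation}
Since the $R_i$ are related by automorphisms, they all have nontrivial tensor factors of the same kinds and dimensions, though possibly under different ideals. From now on `factor' means a nontrivial tensor factor.

\medskip
\noindent{\bf Lemma 2.} {\it One of the following two cases holds.
\begin{itemize}
\item[I.] $R_1$ has a factor which is a half--spinor of $so(4l+2)$, $l\geq2$, or a ${\bf 27}$ or $\overline{\bf 27}$. In particular $n$ is a multiple of 16 or of 27.
\item[II.] $r\geq2$, and $R_1$ has a complex $su(k)$ factor, of dimension $a\geq3$, and at least one more factor. In particular $n=ab$ with $b\geq2$.
\end{itemize}}

\noindent{\it Proof.} $R_1$ is not self--conjugate, so it has a complex factor. Outside case I this is a $\Lambda^j$ of some ideal $su(k)$. By (F2) it produces an anomaly. This must be cancelled by another $R_i$ which is charged under the same ideal, so $r\geq2$. Suppose that $R_1$ had no further factor. Then that $R_i$ would be the image of $\Lambda^j$ under an automorphism of $su(k)$, and inequivalent to it. By (F1) it would be $\bar R_1$, contrary to Lemma 1. $\Box$

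\medskip
These lemmas settle both the smallest families and the largest numbers of families.

\medskip
\noindent{\bf Proposition 1.} {\it A family has $m\geq16$ states. If $m=16$, it is the ${\bf 16}$ of $\g=so(10)$ or the representation (\ref{ps}) of $\g=\p$.}

\medskip
\noindent{\it Proof.} Let $m\leq16$. In case I, $W$ is a single ${\bf 16}$, and faithfulness gives $\g=so(10)$.

In case II, $rab\leq16$ forces $r=2$, $b=2$ and $a=3$ or $4$. With a suitable convention $R_1$ is then the product of the fundamental of $su(a)$ and a doublet of $su(2)$. $R_2$ has the same form and has to cancel the anomaly, so it contains the antifundamental of the same $su(a)$. Its doublet belongs to a different $su(2)$, because $R_2\neq\bar R_1$. Hence
\[ \g=su(a)\oplus su(2)\oplus su(2),\qquad W=(a,2,1)+(\bar a,1,2). \]
For $a=3$ each $su(2)$ has three doublets per family, which is forbidden by Witten's anomaly. For $a=4$ one obtains (\ref{ps}). $\Box$

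\medskip
\noindent{\bf Proposition 2.} {\it Assume also (H5). If $N\geq11$, then $N\leq21$ and $m=16$ or $m=27$.}

\medskip
\noindent{\it Proof.} Suppose that $R_1$ has two factors $A$ and $A'$, under ideals with adjoint indices $h$ and $h'$. By (F3), the index of $V$ under the first ideal obeys
\[ 2\,T(V)\geq2N\,T(A)\dim A'\geq Nh' . \]
So (\ref{af}) gives $11h>Nh'$, and in the same way $11h'>Nh$. The product of these inequalities is $N^2<121$.

For $N\geq11$ each $R_i$ is therefore charged under only one ideal, and we are in case I. By (H5), $\g$ is simple. By (F1) every $R_i$ equals $R_1$ or $\bar R_1$, so $r=1$ by Lemma 1. For $so(4l+2)$ one has $h=4l$, and (\ref{af}) reads $N<176\,l/4^l$. This bound is 22 for $l=2$ and is below 9 for all $l\geq3$. For $e_6$, (\ref{af}) reads $132>6N$. Thus $W$ is a ${\bf 16}$ or a ${\bf 27}$, and $N\leq21$. $\Box$

\vskip1cm
\noindent{\bf 5. The Model}
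\medskip

I first prove the `only if' part of Theorem 1, by going through the list (\ref{orders}).

\begin{itemize}
\item $d\geq5$. Here $N\geq60$, which contradicts Proposition 2.

\item $d=4$. Here $N\geq12$. By Proposition 2, $|\Gamma|=16N$ or $27N$ with $12\leq N\leq21$, so $192\leq|\Gamma|\leq567$. The only candidate is 384. But $384=16\cdot24$, and 384 is not divisible by 27.

\item $d=3$, $|\Gamma|=24$. From $N\geq3$ one gets $m\leq8$, which contradicts Proposition 1.

\item $d=3$, $\Gamma=A_5\times Z_2$. Now $m\leq40$ and $m$ divides 120. It is not a multiple of 16 or 27, so we are in case II, with $n\geq6$ and $2\leq r\leq6$. I use that $A_5$ acts trivially on any set of fewer than five objects.

If $r\leq4$, then $A_5$ preserves each $R_i$. Transitivity forces $r=2$, so $n\leq20$, and $A_5$ is transitive on the weights of $R_1$. Since $2^5>20$, $R_1$ has at most four factors, and $A_5$ preserves each of the corresponding ideals. It is then transitive on the weights of each factor. Every factor therefore has dimension at least 5. There are at least two factors, so $n\geq25$, a contradiction.

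If $r=5$, then $n\leq8$, so $a=3$ or $4$ and $b=2$. Each $R_i$ is charged under exactly one ideal $su(a)$ and contributes $\pm2$ to its anomaly. Each such ideal must then act on an even number of the $R_i$. This makes $r$ even, a contradiction.

If $r=6$, then $n=6$ and $m=36$, which does not divide 120.

\item $d=3$, $\Gamma=O_h$. From $N\geq3$ one gets $m\leq16$. By Proposition 1, $m=16$ and $N=3$, and the theory is one of the two in Theorem 1.
\end{itemize}

Polygons are not covered by the theorem. The square and the line segment, however, have fewer than 16 symmetries in their own dimension and are excluded by Proposition 1. Among the cubes of all dimensions $d\geq1$, only $d=3$ is possible.

\medskip
Now for the existence. An element of $O_h$ is a matrix $\gamma=\mbox{diag}(s_1,s_2,s_3)\,P$, with signs $s_i=\pm1$ and a permutation matrix $P$. The vector $s$ is the corner of the cube to which $\gamma$ takes $(1,1,1)$. The three nontrivial homomorphisms from $O_h$ to $\{\pm1\}$ are
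\begin{equation}
\delta=\det\gamma,\qquad\sigma=\det P,\qquad\tau=s_1s_2s_3=\delta\sigma .
\end{equation}
The sign $\tau$ tells to which of the two inscribed tetrahedra the corner belongs. I assign the charges
\begin{equation}
q(\gamma)=\tfrac12\,(s_1,\,s_2,\,s_3,\,\delta,\,\sigma).
\label{q}
\end{equation}
The product of the five signs is $+1$. Each of the 16 patterns with this property comes from exactly three matrices $\gamma$. These patterns are the weights of the ${\bf 16}$ of $so(10)$, in the familiar notation of \cite{wz}. Furthermore,
\begin{equation}
q(\eta\gamma)=a_\eta\,q(\gamma),\qquad a_\eta=\eta\oplus\delta(\eta)\oplus\sigma(\eta).
\end{equation}
The $5\times5$ matrix $a_\eta$ is a signed permutation with an even number of minus signs, because $\tau\delta\sigma=1$. It therefore belongs to the Weyl group of $so(10)$ and is induced by an automorphism. It does not mix the first three axes with the last two, so this automorphism preserves $so(6)\oplus so(4)=\p$.

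Thus (H1)--(H3) hold with $N=3$, both for $so(10)$ and for $\p$. Both theories are chiral and free of triangle anomalies, and both satisfy (H5). A family contains four doublets of each $su(2)$. Every simple ideal has $T(V)=6$, so (\ref{af}) holds for $h=8,4,2$. This completes the proof of Theorem 1. $\Box$

\medskip
The geometrical meaning of colour is fixed as well. Say that two states have the same colour if their $su(4)$ weights agree up to sign. Let $C_3$ be the group of cyclic permutations of the three axes.

\medskip
\noindent{\bf Theorem 2.} {\it In every solution of (H1)--(H5), $\g$ contains a Pati--Salam subalgebra $\p\supset\ct$ which is preserved by the automorphisms in (H2). After a relabelling $\gamma\to\gamma\gamma_0$ of the states, $K=C_3$ and the colour of $\psi_\gamma$ is the body diagonal through the corner $s$. The two terms of (\ref{ps}) are distinguished by one of the signs $\tau,\delta,\sigma$.}

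\medskip
\noindent{\it Proof.} All subgroups of order 3 in $O_h$ are conjugate, and the relabelling conjugates $K$. So one can take $K=C_3$. This subgroup is not normal, and hence $O_h$ acts faithfully on the weights. The elements of order 3 generate the normal subgroup $A_4$ defined by $\delta=\sigma=1$.

Let $\g=so(10)$. The $a_\eta$ are signed permutations of five unit vectors $e_1,\dots,e_5$, and an element of order 3 permutes three of the five axes cyclically. So $A_4$ either permutes three axes cyclically and preserves the other two, or is transitive on four axes, say the first four. In the second case it fixes $e_5$, because it has no subgroup of index 2. The stabilizer of the first axis has order 3 and therefore fixes $e_1$. The orbit of $e_1$ then consists of one unit vector on each of the four axes, and their sum $v$ is invariant. One of the vectors $\frac12(v\pm e_5)$ is a weight of the ${\bf 16}$, and it is fixed by all of $A_4$. This contradicts $|K|=3$. So the first case holds. Since $A_4$ is normal, $O_h$ preserves the set of three axes, and with it a subalgebra $so(6)\oplus so(4)=\p$.

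For either $\g$, a weight is now specified by one of four colours and by one of the four weights of $(2,1)+(1,2)$. The group $O_h$ acts transitively on both sets. On the second set it respects the division into two doublets, so elements of order 3 act trivially. The stabilizer of an element of this set has order 12 and is therefore $A_4$. The stabilizer of a doublet has index 2, so it is the kernel of $\tau$, $\delta$ or $\sigma$.

The stabilizer $S$ of the colour of $\psi_1$ has order 12, and $S\cap A_4=K=C_3$. A group of order 12 either has a normal subgroup of order 3 or is generated by its elements of order 3. The latter would give $S=A_4$. So $S$ normalizes $C_3$. The normalizer of $C_3$ is the group of order 12 which preserves the diagonal through $(1,1,1)$, and it must equal $S$. $\Box$

\medskip
The three choices of sign give equivalent gauge theories. Eq.\ (\ref{q}) corresponds to $\tau$, so that lefthanded and righthanded fermions live on opposite tetrahedra, as in \cite{l98}. That the weights of $4$ and $\bar4$ form a cube was noted in \cite{l08}, for an $SU(4)$ acting on constituents.

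\medskip
Each of the conditions in (H3)--(H5) is needed. The following examples satisfy (H1) and (H2) and violate only one of them. I write $\mu_c$ for the weights of the fundamental of $su(k)$.
\begin{itemize}
\item Let $O_h$ permute $k$ objects transitively, and let $c$ be one of them. Give $\psi_\gamma$ the $su(k)$ weight $\tau\mu_{\gamma c}$, and isospin $\delta/2$ under $su(2)_L$ if $\tau=1$ and under $su(2)_R$ if $\tau=-1$. With the twelve pairs (diagonal, axis) as objects one gets $N=1$, which violates (H3). With the three axes one gets four families, each with a Witten anomaly.
\item The weights $\mu_{\gamma C_3}$ of $su(16)$ give three families with a triangle anomaly. The weights $\delta\mu_s$ of $su(8)$ give three families which are not chiral.
\item For odd $d\geq5$, the weights $\frac12(s_1,\dots,s_d,\delta,\sigma)$ put $d!/2$ half--spinors of $so(2d+4)$ on the $d$--cube. Asymptotic freedom fails.
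\item On the 4--cube, give $\psi_\gamma$ the weight $\frac12(s_1,\dots,s_4,s_1s_2s_3s_4)$ under one of two copies of $so(10)$, selected by $\delta$. This gives $N=12$ and violates (H5).
\end{itemize}

\vskip1cm
\noindent{\bf 6. Vector Bosons}
\medskip

The generators of $\p$ can be written directly in terms of the cube. Label $\gamma$ by the diagonal $c$ through $s$, by $\tau$, by $\delta$, and by the coordinate axis $f$ to which $\gamma$ takes the $z$--axis. These labels determine $\gamma$: the pair $(c,\tau)$ gives $s$, and $\sigma=\tau\delta$ together with $f$ gives $P$. Thus
\[ V=\mathbb C^4_c\otimes\mathbb C^2_\tau\otimes\mathbb C^2_\delta\otimes\mathbb C^3_f . \]
The substitution $\psi_\gamma\to\psi_{\eta\gamma}$ permutes each of the four labels independently of the others. It is a product $\pi_c\otimes\pi_\tau\otimes\pi_\delta\otimes\pi_f$ of permutation matrices.

Let $\Pi_\pm$ project on $\tau=\pm1$. For traceless antihermitean matrices $X$, $Y_L$ and $Y_R$ define
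\begin{equation}
\left(X\otimes\Pi_+\otimes1+X^*\otimes\Pi_-\otimes1+1\otimes\Pi_+\otimes Y_L+1\otimes\Pi_-\otimes Y_R\right)\otimes1 .
\label{gen}
\end{equation}
These operators form the algebra $\p$, acting on three copies of (\ref{ps}). Under $\eta$ the triple $(X,Y_L,Y_R)$ goes to
\begin{equation}
\begin{array}{ll}
(\pi_cX\pi_c^{-1},\ \pi_\delta Y_L\pi_\delta,\ \pi_\delta Y_R\pi_\delta) & \mbox{if }\tau(\eta)=+1,\\[1mm]
(\pi_cX^*\pi_c^{-1},\ \pi_\delta Y_R\pi_\delta,\ \pi_\delta Y_L\pi_\delta) & \mbox{if }\tau(\eta)=-1.
\end{array}
\label{conj}
\end{equation}
So the plain permutation action of $O_h$, without any phases, maps $\p$ to itself. The gauge bosons do not act on $f$, and the three families are literally the three axes. The complex structure asked for in \cite{l98} appears because the two tetrahedra carry conjugate representations of $su(4)$.

A root of $so(10)$ reverses two of the five signs in (\ref{q}). The twelve roots which reverse two of the $s_i$ move a fermion along a face diagonal, and belong to $su(4)$. The four which reverse $\delta$ and $\sigma$ keep the corner fixed, and are the charged $W_L$ and $W_R$. The remaining 24 move the fermion along an edge of the cube, and are present only in the $so(10)$ solution.

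The Standard Model algebra itself cannot satisfy (H2), and neither can the $su(5)$ suggested in \cite{l98}. In both of them $\nu^c$ has weight zero, while the other fermions do not. The symmetry has to be broken, and the simplest way is to single out one state. The breaking pattern that results is well known \cite{ps,bh}. The point here is that all 48 choices are equivalent, so that no further input is needed.

\medskip
\noindent{\bf Theorem 3.} {\it In any solution of (H1)--(H5), let $G$ be the group generated on $V$ by the subalgebra $\p$ of Theorem 2. The subgroup of $G$ which fixes any one state $\psi_\gamma$ is $[SU(3)\times SU(2)\times U(1)]/Z_6$. Under this subgroup $V$ consists of three copies of (\ref{sm}).}

\medskip
\noindent{\it Proof.} Each $\psi_\gamma$ is a weight vector of $W$ times a vector in family space, and by (H2) all weights are equivalent. So it suffices to use (\ref{gen}) and the state with $\gamma=-1$. This state has $\tau=\delta=-1$ and lies on the diagonal through $(1,1,1)$, which I list first.

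An element $(u,g_L,g_R)$ of $SU(4)\times SU(2)\times SU(2)$ acts on the states with $\tau=-1$ by $u^*\otimes g_R$. It fixes the chosen state if and only if
\[ g_R=\mbox{diag}(z,z^{-1}),\qquad u=\mbox{diag}(z^{-1},U),\qquad U\in U(3),\quad\det U=z . \]
Write $U=\alpha g_3$ with $g_3\in SU(3)$, so that $z=\alpha^3$. The stabilizer is then the image of the group of triples $(g_3,g_L,\alpha)$. For $\tau=+1$ one finds a $(3,2)$ with phase $\alpha$ and a $(1,2)$ with phase $\alpha^{-3}$. For $\tau=-1$ one finds two $(\bar3,1)$ with phases $\alpha^{-1\pm3}$ and two singlets with phases $\alpha^{3\pm3}$. Writing the phases as $\alpha^{6Y}$ gives (\ref{sm}).

A triple acts trivially on $(3,2)$ if and only if $g_3=\omega$ with $\omega^3=1$, $g_L=\pm1$ and $\alpha=(\omega g_L)^{-1}$. These six triples also act trivially on the other multiplets, and they form the $Z_6$. $\Box$

\medskip
With this choice $B-L=-\frac13(s_1+s_2+s_3)$ and $T_{3L}+T_{3R}=\delta/2$. The electric charge of every fermion can then be read off from its $3\times3$ matrix:
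\begin{equation}
Q(\gamma)=\frac12\det\gamma-\frac16\sum_{i,j}\gamma_{ij}.
\label{charge}
\end{equation}
The result is shown in table 1. The identity is a lefthanded neutrino, and the inversion $\gamma\to-\gamma$ exchanges each fermion with the conjugate of its righthanded partner, as intended in \cite{l98}. The 24 states with $\tau=+1$ are ordered as in the heuristic table 2 of \cite{l08}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
corner $s$ & $\tau$ & $\det\gamma=+1$ & $\det\gamma=-1$\\
\hline
$(+++)$ & $+$ & $\nu\ \ (0)$ & $e\ \ (-1)$\\
$(+--),(-+-),(--+)$ & $+$ & $u\ \ (2/3)$ & $d\ \ (-1/3)$\\
$(-++),(+-+),(++-)$ & $-$ & $d^c\ \ (1/3)$ & $u^c\ \ (-2/3)$\\
$(---)$ & $-$ & $e^c\ \ (1)$ & $\nu^c\ \ (0)$\\
\hline
\end{tabular}
\caption{The fermions and their charges (\ref{charge}). Each entry occurs once for each axis $f$.}
\end{center}
\end{table}

The selection of one state can be made spontaneous, by the mechanism of \cite{sm75}. Add one complex scalar for each label $(c,\tau,\delta)$, and arrange these fields into two $4\times2$ matrices $\Phi_\pm$ according to $\tau$. With equal couplings for the two $su(2)$ factors, take
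\begin{align}
{\cal L}&=-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+i\psi^\dagger\bar\sigma^\mu D_\mu\psi+\|D\Phi_+\|^2+\|D\Phi_-\|^2-{\cal U},\nonumber\\
{\cal U}&=\lambda_1\left(\|\Phi_+\|^2+\|\Phi_-\|^2-v^2\right)^2+\lambda_2\|\Phi_+\|^2\|\Phi_-\|^2\nonumber\\
&\quad+\lambda_3\left(\det\Phi_+^\dagger\Phi_++\det\Phi_-^\dagger\Phi_-\right),
\end{align}
where $\lambda_i>0$. This Lagrangian is renormalizable by power counting, and by (\ref{conj}) it is classically invariant under $O_h$. The scalars add 2 to the index of each ideal, so the gauge couplings stay asymptotically free: $\frac{11}3h-\frac23\cdot6-\frac13\cdot2>0$ for $h=2$ and $4$.

The three terms of $\cal U$ are nonnegative. They vanish together exactly when one of the matrices $\Phi_\pm$ is zero and the other has rank one and norm $v$. The group $SU(4)\times SU(2)$ is transitive on such matrices. Every minimum is therefore gauge equivalent to a single basis vector, and by Theorem 3 it leaves the Standard Model group unbroken. The minimum lies on one of the two tetrahedra, and only the fermions on the other keep their $SU(2)$. Parity is thus broken spontaneously.

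\vskip1cm
\noindent{\bf 7. Conclusions}
\medskip

The agreement between the number of fermions and the order of the cubic group can be promoted to an exact statement about gauge theories. Under (H1)--(H5) no other regular polytope group of dimension three or more is possible. In three dimensions a consistent family needs at least 16 states, and only the cubic group has room for three of them in the required way. In higher dimensions the repetition is too large for asymptotic freedom. The gauge algebra is $so(10)$ or Pati--Salam, the colours are the body diagonals, and the observed charges follow once a single state is fixed.

Assumptions (H1)--(H3) are hypotheses about nature, and I have not derived them from a dynamics of constituents. In particular, the lower bound $N\geq d!/2$ is an input. The value of $d$ and the equality $N=3$ are results. The theorem does not decide between its two solutions. Electroweak breaking, fermion masses and mixings need further scalar fields or other dynamics, and are not determined by the present argument.

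\begin{thebibliography}{99}
\bibitem{l98} B. Lampe, {\it Space and Family}, hep-ph/9810417.
\bibitem{l06} B. Lampe, {\it Tetrons -- a possible Solution to the Family Problem}, hep-ph/0610270.
\bibitem{l08} B. Lampe, {\it Further Development of the Tetron Model}, arXiv:0805.3762.
\bibitem{l15} B. Lampe, arXiv:1201.2281 and arXiv:1505.03477.
\bibitem{schm} I. Schmelzer, {\it A Condensed Matter Interpretation of SM Fermions and Gauge Fields}, arXiv:0908.0591.
\bibitem{furey} C. Furey, Phys. Lett. B785 (2018) 84.
\bibitem{gres} N. Gresnigt, arXiv:2601.07857 and arXiv:2609.10569.
\bibitem{wilson} R. A. Wilson, {\it Finite symmetry groups in physics}, arXiv:2102.02817.
\bibitem{jordan} J. C. Baez and P. Schwahn, arXiv:2606.15235; J. C. Baez, E. Bokor and L. Boyle, arXiv:2607.10833; A. Schwarz, arXiv:2612.46696.
\bibitem{boyle} L. Boyle and V. Vaibhav, arXiv:2612.27000, and the work of S. Catterall and collaborators cited there.
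\bibitem{dp} B. A. Dobrescu and E. Poppitz, Phys. Rev. Lett. 87 (2001) 031801.
\bibitem{agt} B. C. Allanach, B. Gripaios and J. Tooby-Smith, arXiv:2104.14555.
\bibitem{filter} H. Georgi, Nucl. Phys. B156 (1979) 126; E. Eichten, K. Kang and I.-G. Koh, J. Math. Phys. 23 (1982) 2529; K. Beck and P. Draper, arXiv:2609.21129.
\bibitem{so10} H. Georgi, AIP Conf. Proc. 23 (1975) 575; H. Fritzsch and P. Minkowski, Annals Phys. 93 (1975) 193.
\bibitem{ps} J. C. Pati and A. Salam, Phys. Rev. D10 (1974) 275.
\bibitem{cox} H. S. M. Coxeter, {\it Regular Polytopes}, 3rd ed., Dover, 1973.
\bibitem{witten} E. Witten, Phys. Lett. B117 (1982) 324.
\bibitem{bour} N. Bourbaki, {\it Lie Groups and Lie Algebras}, Ch. VIII, \S7.
\bibitem{slansky} R. Slansky, Phys. Rept. 79 (1981) 1.
\bibitem{bg} J. Banks and H. Georgi, Phys. Rev. D14 (1976) 1159.
\bibitem{wz} F. Wilczek and A. Zee, Phys. Rev. D25 (1982) 553.
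\bibitem{bh} J. C. Baez and J. Huerta, {\it The Algebra of Grand Unified Theories}, arXiv:0904.1556.
\bibitem{sm75} G. Senjanovi\'c and R. N. Mohapatra, Phys. Rev. D12 (1975) 1502.
\end{thebibliography}

\end{document}
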